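\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\newcommand{\Sub}{\operatorname{Sub}^V_c(\mathcal{R})}
\newcommand{\pf}[1]{\medskip\noindent\underline{Proof of #1:}\ }

\begin{document}
\begin{center}
\textbf{\textsf{Perforated domains and the isoperimetric problem for the first curl eigenvalue}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:} A theorem of Gerner states that the smallest positive curl eigenvalue is simple on every smooth domain which minimises it at fixed volume in Euclidean space, hyperbolic space or the open hemisphere. We give a short proof of this theorem by establishing the stronger fact that no such domain exists. A supposed minimiser is compared with a large ball from which many small balls have been removed. Besides the variational characterisation of the eigenvalue and textbook facts, the argument needs only one first variation of one eigenfield.

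We then extend the result to arbitrary metrics on $\mathbb{R}^3$ and $S^3$. An appendix contains a brief direct proof of simplicity for local minimisers.

\medskip
\noindent\textit{Keywords}: Isoperimetric problems, Curl operator, Beltrami fields, Helicity

\noindent\textit{2020 MSC}: 35P15, 49Q10, 58C40, 76W05}

\section{Introduction}
Among magnetic fields of given positive helicity, those of least energy are eigenfields of the curl operator. This principle goes back to Woltjer \cite{W58} and Arnold \cite{A74}, and a version for compact manifolds with boundary is proved in \cite{G20}. The least ratio of energy to helicity is the smallest positive curl eigenvalue $\lambda_+$. In analogy with the Faber--Krahn inequality one may ask which domains of a given volume minimise it. This question was raised by Enciso and Peralta-Salas \cite{EPS23} and by Gerner \cite{G20Diss}, after Cantarella, DeTurck, Gluck and Teytel \cite{CDGT00b} had studied a related problem for the Biot--Savart operator. Minimisers exist within the class of convex domains \cite{EGP22}, and many axisymmetric domains are known not to be optimal \cite{EPS23,G23}. The general existence question is recorded as open in \cite{G23} and more recently in \cite{HMPS26}.

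Although $\lambda_+$ can be a multiple eigenvalue \cite{CDGT00a}, Gerner \cite{G23} showed that it is simple on any optimal domain in $\mathbb{R}^3$, $\mathcal{H}^3$ or $S^3_+$. His proof constructs divergence-free extensions by Hodge theory and invokes the constancy of the speed of eigenfields on the boundary. It then turns two eigenfields into a commuting orthonormal frame of the boundary, and finally excludes closed flat surfaces. Greilhuber and Kepplinger \cite[Theorem 1.2]{GK25} gave another treatment of the Euclidean case, for a larger family of boundary conditions. It uses a Hadamard formula, which rests on the analytic dependence of the resolvent on the domain.

Both proofs use competitors diffeomorphic to the given domain. Our observation is that the problem becomes easier if one changes the topology. On a solid torus, for instance, admissible fields must have zero flux through a cross section. A thin membrane closing the hole costs almost no volume and removes this restriction. A first eigenfield of an optimal domain must therefore be stationary under additional perturbations, and these force its restriction to the boundary to be a gradient. A gradient on a closed surface has a zero. Since the speed is constant on the boundary, the field vanishes on the whole boundary, which is impossible. In this way we never have to compare two eigenfields, and we need no extension theorem, perturbation theory, unique continuation or curvature of surfaces. To avoid constructing membranes, we use a perforated ball as the competitor.

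The perforation argument, Lemma \ref{Perf}, and the resulting non-existence theorems are to our knowledge new. The other ingredients are known, and we reprove them. Transporting an eigenfield by a flow in order to obtain constant speed on the boundary is the method of \cite{CDGT00b,EPS23,G20Diss}. Our last step is Vainshtein's lemma, see \cite{CDGT00b}, with the radial fields used in \cite[Lemma 3.7]{G23}. The role of the flux restriction in the comparison of $\lambda_+$ with the Biot--Savart problem is discussed in \cite[Section 2]{G20}.

\section{Main results}
\textbf{Conventions:} We use the setting of \cite{G23}. An \textit{ambient space} $(\mathcal{R},g)$ is a connected, oriented, smooth Riemannian $3$-manifold without boundary. The \textit{model spaces} are Euclidean space $\mathbb{R}^3$, hyperbolic space $\mathcal{H}^3$ and the open round hemisphere $S^3_+$. For $0<V<\vol(\mathcal{R})$, the set $\Sub$ consists of all compact, connected, smoothly embedded $3$-manifolds with boundary $\bar M\subset\mathcal{R}$ of volume $V$. Their boundaries are non-empty. We write $\mathcal{N}$ for the outward unit normal and $\iota$ for the inclusion of $\partial\bar M$. Pullbacks are denoted by $\#$, and boundary integrals are taken with respect to area.

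The volume form is $\omega_g$ and the $1$-form dual to a vector field $\bm A$ is $\omega^1_{\bm A}$. The curl is defined by $d\omega^1_{\bm A}=i_{\curl\bm A}\,\omega_g$, so that $\omega^1_{\bm A}\wedge d\omega^1_{\bm B}=g(\bm A,\curl\bm B)\,\omega_g$. We let $\mathcal{V}_n(\bar M)$ be the space of all fields $\curl\bm A$ with $\bm A$ smooth on $\bar M$ and $\bm A\perp\partial\bar M$. Such fields are divergence-free. They are tangent to the boundary because $\iota^\#\omega^1_{\bm A}=0$.

\medskip
The only result on curl eigenvalues that we quote is their variational characterisation.

\begin{thm}[{\cite[Theorem 2.1 and Remark (v) following it]{G20}}]\label{Ray}
For every $\bar M\in\Sub$ the curl operator has a smallest positive eigenvalue $\lambda_+(\bar M)$ on $\mathcal{V}_n(\bar M)$. Every smooth field $\bm A$ on $\bar M$ with $\bm A\perp\partial\bar M$ satisfies
\begin{equation}\label{R}
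\lambda_+(\bar M)\int_{\bar M}g(\bm A,\curl\bm A)\,\omega_g\leq\int_{\bar M}|\curl\bm A|^2\,\omega_g.
\end{equation}
\end{thm}

The corresponding eigenspace is denoted by $E_+(\bar M)$. A domain is \textit{optimal} if it minimises $\lambda_+$ over $\Sub$. Our aim is to prove the following theorem.

\begin{thm}[Simplicity, {\cite[Theorem 2.2]{G23}}]\label{Simple}
If $\mathcal{R}$ is a model space, $0<V<\vol(\mathcal{R})$ and $\bar M\in\Sub$ is optimal, then $\dim E_+(\bar M)=1$.
\end{thm}

It is an immediate consequence of the next statement, which says that its hypothesis is never met.

\begin{thm}[Non-existence in the model spaces]\label{Non}
If $\mathcal{R}$ is a model space and $0<V<\vol(\mathcal{R})$, then $\Sub$ contains no optimal domain.
\end{thm}

The complete proof is in Section \ref{SecProof}. Only its last step depends on the metric. Replacing that step by a unique continuation theorem gives a more general result.

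\begin{thm}[Arbitrary metrics]\label{Gen}
Theorem \ref{Non} holds in every ambient space diffeomorphic to $\mathbb{R}^3$ or $S^3$.
\end{thm}

These theorems also imply the results of \cite[Section 2]{G23} on optimal domains in $S^3$ and on rotationally symmetric optimal domains. Reversing the orientation gives the same statements for the largest negative eigenvalue.

We make no claim about non-smooth minimisers or about the Biot--Savart problem of \cite{CDGT00b}. Nor does perforation exclude domains which are optimal only among their small deformations. For those, the appendix proves the conclusion of Theorem \ref{Simple} directly.

\section{Proof of Theorem \ref{Simple} and Theorem \ref{Non}}\label{SecProof}
In this section $\mathcal{R}$ is diffeomorphic to $\mathbb{R}^3$, as all three model spaces are. We fix $\bar M\in\Sub$ and put $\lambda:=\lambda_+(\bar M)$. For a compactly supported Lipschitz vector field $\bm A$ on $\mathcal{R}$ we define
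\[
Q(\bm A):=\int_{\mathcal{R}}\left(|\curl\bm A|^2-\lambda\, g(\bm A,\curl\bm A)\right)\omega_g.
\]

\subsection{Perforated domains}
The point of the first lemma is that only the support of $\curl\bm A$ has to be small. The support of $\bm A$ may be arbitrarily large.

\begin{lem}\label{Perf}
Suppose that $\bar M$ is optimal. Let $\bm A$ be a compactly supported Lipschitz field on $\mathcal{R}$ which is smooth and curl-free outside a compact set $K$ with $\vol(K)<V$. Then $Q(\bm A)\geq0$.
\end{lem}

\pf{Lemma \ref{Perf}}
Identify $\mathcal{R}$ with $\mathbb{R}^3$. Balls will be coordinate balls, while volumes are those of $g$. Choose a closed ball $D$ with $\vol(D)>V$ whose interior contains $K$ and the support of $\bm A$. By Vitali's covering theorem \cite[Section 1.5]{EG92}, the open set $\inte(D)\setminus K$ is, up to a null set, a countable disjoint union of closed balls. Since $\vol(K)<V$, finitely many of them, say $D_1,\dots,D_k$, satisfy $\vol(D\setminus\bigcup_iD_i)<V$. Shrink these balls about their centres by a common factor. By the intermediate value theorem we obtain closed balls $D_i'\subset\inte(D_i)$ such that
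\[
\bar N:=D\setminus\bigcup_{i=1}^k\inte(D_i')
\]
has volume exactly $V$. Thus $\bar N\in\Sub$, and $\lambda_+(\bar N)\geq\lambda>0$ by optimality.

On each ball $D_i$ the field $\bm A$ is curl-free and hence a gradient. Cutting off the potentials, we find $f\in C_c^\infty(\bigcup_i\inte(D_i))$ with $\grad f=\bm A$ near every $D_i'$. The field $\bm A':=\bm A-\grad f$ has the same curl as $\bm A$ and differs from $\bm A$ only where this curl vanishes. Therefore $Q(\bm A')=Q(\bm A)$.

Now $\bm A'$ is Lipschitz with compact support in $\inte(\bar N)$, so it is an $H^1$-limit of smooth fields with compact support there. On these fields $Q$ is non-negative, by \eqref{R} for $\bar N$. Hence $Q(\bm A')\geq0$. $\square$

\subsection{Preparing for the proofs}
This subsection does not use optimality. Let $\bm X=\curl\bm A\in E_+(\bar M)$ with $\bm A\perp\partial\bar M$. Subtract from $\bm A$ the gradient of a function which vanishes on $\partial\bar M$ and has normal derivative $g(\bm A,\mathcal{N})$ there. We may then assume that $\bm A=0$ on $\partial\bar M$, so that $\bm A$ extends by zero to a Lipschitz field on $\mathcal{R}$.

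Since $\dv\bm X=0$ and $2\nabla_{\bm X}\bm X=\grad|\bm X|^2-2\bm X\times\curl\bm X=\grad|\bm X|^2$, every smooth field $\bm W$ satisfies
\[
\dv\left(2g(\bm X,\bm W)\bm X-|\bm X|^2\bm W\right)=2g(\nabla_{\bm X}\bm W,\bm X)-|\bm X|^2\dv\bm W.
\]
As $\bm X$ is tangent to the boundary, integration gives
\begin{equation}\label{Stress}
\int_{\bar M}\left(2g(\nabla_{\bm X}\bm W,\bm X)-|\bm X|^2\dv\bm W\right)\omega_g=-\int_{\partial\bar M}|\bm X|^2g(\bm W,\mathcal{N}).
\end{equation}

\begin{lem}\label{Var}
Let $\bm W$ and $\bm B$ be smooth, compactly supported fields on $\mathcal{R}$ with $\curl\bm B=0$ outside $\bar M$. Let $\psi_t$ be the flow of $\bm W$ and define $\bm A_t$ by $\psi_t^\#\omega^1_{\bm A_t}=\omega^1_{\bm A+t\bm B}$. Then
\[
Q(\bm A_t)=t\left(2\int_{\bar M}g(\bm X-\lambda\bm A,\curl\bm B)\,\omega_g-\int_{\partial\bar M}|\bm X|^2g(\bm W,\mathcal{N})\right)+O(t^2).
\]
\end{lem}

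\pf{Lemma \ref{Var}}
Write $\psi_t^\#\omega_g=J_t\omega_g$ and $\bm Y_t:=\bm X+t\curl\bm B$. Pullback commutes with $d$ and $\wedge$. Hence $(\curl\bm A_t)\circ\psi_t=J_t^{-1}D\psi_t\bm Y_t$, and the helicity $\int\omega^1_{\bm A_t}\wedge d\omega^1_{\bm A_t}$ equals that of $\bm A+t\bm B$. A change of variables gives
\begin{equation}\label{Qt}
Q(\bm A_t)=\int_{\bar M}\left(J_t^{-1}|D\psi_t\bm Y_t|^2-\lambda\,g(\bm A+t\bm B,\bm Y_t)\right)\omega_g,
\end{equation}
which is smooth in $t$. Because $\bm A=0$ on $\partial\bar M$, we may integrate by parts:
\[
\lambda\int_{\bar M}g(\bm A,\bm X)\,\omega_g=\int_{\bar M}g(\bm A,\curl\bm X)\,\omega_g=\int_{\bar M}|\bm X|^2\omega_g,\qquad
\int_{\bar M}g(\bm B,\bm X)\,\omega_g=\int_{\bar M}g(\bm A,\curl\bm B)\,\omega_g.
\]
The first identity shows that $Q(\bm A_0)=0$. At $t=0$ we have $\partial_tJ_t=\dv\bm W$ and $\partial_t|D\psi_t\bm X|^2=2g(\nabla_{\bm X}\bm W,\bm X)$. Differentiating \eqref{Qt} and using the second identity together with \eqref{Stress} yields the stated coefficient of $t$. $\square$

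\subsection{The proofs}
We use two standard facts about de Rham cohomology \cite[Sections 4 and 5]{BT82}.
\begin{enumerate}
\item[(P1)] (Poincar\'e lemma) A compactly supported closed $2$-form on $\mathbb{R}^3$ has a compactly supported primitive.
\item[(P2)] (Poincar\'e duality) A closed $1$-form $\theta$ on an oriented $3$-manifold without boundary is exact if $\int\theta\wedge\eta=0$ for every compactly supported closed $2$-form $\eta$.
\end{enumerate}

\pf{Theorem \ref{Non}}
Suppose that $\bar M$ is optimal and fix $\bm X\in E_+(\bar M)\setminus\{0\}$, with potential $\bm A$ as above. Take $\bm W$ and $\bm B$ as in Lemma \ref{Var} with $\int_{\partial\bar M}g(\bm W,\mathcal{N})<0$. This integral is the derivative of $\vol(\psi_t(\bar M))$ at $t=0$, so $K:=\psi_t(\bar M)$ has volume less than $V$ for small $t>0$. Outside $K$ the field $\bm A_t$ is the transport of $t\bm B$, so it is smooth and curl-free there. Lemma \ref{Perf} gives $Q(\bm A_t)\geq0$, and Lemma \ref{Var} then gives
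\begin{equation}\label{Key}
\int_{\partial\bar M}|\bm X|^2g(\bm W,\mathcal{N})\leq2\int_{\bar M}g(\bm X-\lambda\bm A,\curl\bm B)\,\omega_g.
\end{equation}
Here $g(\bm W,\mathcal{N})$ can be any smooth function on $\partial\bar M$ with negative integral.

\medskip\noindent
\textit{Step 1: $|\bm X|$ is constant on $\partial\bar M$.} Let $m$ be the mean value of $|\bm X|^2$ over $\partial\bar M$. Apply \eqref{Key} with $\bm B=0$ and $g(\bm W,\mathcal{N})=|\bm X|^2-m-\epsilon$, and let $\epsilon\searrow0$. We obtain
\[
\int_{\partial\bar M}\left(|\bm X|^2-m\right)^2=\int_{\partial\bar M}|\bm X|^2\left(|\bm X|^2-m\right)\leq0.
\]

\medskip\noindent
\textit{Step 2: $\bm X$ has a zero on $\partial\bar M$.} The form $\theta:=\omega^1_{\bm X-\lambda\bm A}$ on $\bar M$ is closed, since $\curl\bm X=\lambda\curl\bm A$. Let $\eta$ be a closed $2$-form with compact support in $\inte(\bar M)$. By (P1), $\eta=d\omega^1_{\bm B}$ for a compactly supported field $\bm B$ on $\mathcal{R}$. Keep $\bm W$ fixed and apply \eqref{Key} to $s\bm B$. This shows that $s\int_{\bar M}\theta\wedge\eta$ is bounded below for $s\in\mathbb{R}$, so $\int_{\bar M}\theta\wedge\eta=0$.

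By (P2), $\theta=du$ on $\inte(\bar M)$. The function $u$ extends smoothly to $\bar M$, because on a half-ball at the boundary it differs by a constant from a smooth primitive of $\theta$. As $\bm A=0$ on $\partial\bar M$, we have $\bm X=\grad u$ there. At a maximum point of $u|_{\partial\bar M}$ the field $\bm X$ is therefore both normal and tangent to the boundary, so it vanishes.

\medskip\noindent
\textit{Step 3: The contradiction.} By the first two steps $\bm X=0$ on all of $\partial\bar M$. Let $r$ be the distance from a base point, chosen as the centre in the case of $S^3_+$. Put $\sigma(r)=r$, $\sinh r$ or $\sin r$ on $\mathbb{R}^3$, $\mathcal{H}^3$ or $S^3_+$ respectively. The field $\bm Z:=\sigma(r)\partial_r$ is the gradient of $r^2/2$, $\cosh r$ or $-\cos r$. In each case this function is smooth with Hessian $\sigma'(r)g$, and $\sigma'(r)>0$. Thus $\nabla_{\bm X}\bm Z=\sigma'(r)\bm X$ and $\dv\bm Z=3\sigma'(r)$, and \eqref{Stress} with $\bm W=\bm Z$ reads
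\begin{equation}\label{Vain}
\int_{\bar M}\sigma'(r)|\bm X|^2\,\omega_g=\int_{\partial\bar M}|\bm X|^2g(\bm Z,\mathcal{N}).
\end{equation}
The right-hand side vanishes, so $\bm X\equiv0$. This contradicts the choice of $\bm X$. $\square$

\pf{Theorem \ref{Simple}}
By Theorem \ref{Non} there is no optimal domain, and in particular none with $\dim E_+(\bar M)\neq1$. $\square$

\section{Proof of Theorem \ref{Gen}}
\pf{Theorem \ref{Gen}}
Suppose that $\bar M$ is optimal and let $\bm X\in E_+(\bar M)\setminus\{0\}$. If $\mathcal{R}$ is diffeomorphic to $S^3$, delete a point outside $\bar M$. The domain stays optimal, so we may assume that $\mathcal{R}$ is diffeomorphic to $\mathbb{R}^3$. Steps 1 and 2 above hold for every metric and give $\bm X=0$ on $\partial\bar M$.

The extension $\xi$ of $\omega^1_{\bm X}$ by zero is then Lipschitz and solves $\star d\xi=\lambda\xi$ and $\delta\xi=0$ weakly on $\mathcal{R}$. It is thus a weak eigenform of the Hodge Laplacian, and is smooth by elliptic regularity. By \cite{AKS62}, a smooth form on a connected Riemannian manifold which satisfies $|d\xi|+|\delta\xi|\leq C|\xi|$ and vanishes on a non-empty open set vanishes identically. Since $\xi=0$ outside $\bar M$, we get $\bm X\equiv0$, a contradiction. $\square$

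\appendix
\section{Locally optimal domains}
This appendix is not needed for the theorems above. Call $\bar M\in\Sub$ \textit{locally optimal} if $\lambda_+(\Psi(\bar M))\geq\lambda_+(\bar M)$ for every diffeomorphism $\Psi$ of $\mathcal{R}$ with $\vol(\Psi(\bar M))=V$ which is sufficiently $C^\infty$-close to the identity on $\bar M$. The argument below is a shortened form of that of \cite{G23}. For the Euclidean statement see also \cite[Theorem 1.2]{GK25}.

\begin{prop}\label{Loc}
If $\bar M$ is a locally optimal domain in a model space, then $\dim E_+(\bar M)=1$.
\end{prop}

\pf{Proposition \ref{Loc}}
Let $\bm X\in E_+(\bar M)$, with $\bm A$ and $m$ as before. Let $\phi_s$ and $\psi_t$ be the flows of compactly supported fields whose normal components on $\partial\bar M$ are $1$ and $|\bm X|^2-m$ respectively. Transport $\omega^1_{\bm A}$ by $\phi_s\circ\psi_t$ and denote the resulting value of $Q$ by $q(s,t)$. As in \eqref{Qt}, $q$ is smooth.

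Near the origin, the condition $\vol(\phi_s\circ\psi_t(\bar M))=V$ defines a smooth curve tangent to the $t$-axis. On this curve $q\geq0=q(0,0)$, by \eqref{R} and local optimality. Hence $\partial_tq(0,0)=0$, which by Lemma \ref{Var} means $\int_{\partial\bar M}|\bm X|^2(|\bm X|^2-m)=0$. So $|\bm X|^2$ equals a constant $c(\bm X)$ on $\partial\bar M$. By \eqref{Vain}, the quadratic form $c$ on $E_+(\bar M)$ is positive definite.

Suppose that $\dim E_+(\bar M)\geq2$ and choose $\bm X_1,\bm X_2$ orthonormal for $c$. By polarisation they are orthonormal at every boundary point. The forms $\iota^\#\omega^1_{\bm X_i}$ are closed, because $\curl\bm X_i$ is tangent to the boundary. Locally they equal $du_i$, so $\iota^\#g=du_1^2+du_2^2$ and $\partial\bar M$ is flat.

However, where $r$ is maximal on $\partial\bar M$, the boundary touches a geodesic sphere from inside. Both principal curvatures are then at least $\sigma'(r)/\sigma(r)>0$. If $\kappa\in\{0,-1,1\}$ is the ambient curvature, the Gauss equation shows that the intrinsic curvature at this point is at least $\kappa+(\sigma'(r)/\sigma(r))^2=\sigma(r)^{-2}>0$. This contradicts flatness. $\square$

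\end{document}
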